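# One measurement determines a nonlinear nonlocal wave equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the equation $\rho\,\partial_t^2u+\gamma(x,u)\partial_tu+(-\Delta_g)^su+f(x,u)=0$ in an inaccessible part of a complete Riemannian manifold. We construct one smooth exterior input, independent of the medium, whose response determines the manifold, the order $s$, the domain, $\rho$, the initial data, and the functions $\gamma$ and $f$ at every amplitude. The observation set and the observation time may be arbitrarily small. The nonlinearity need only be continuous in $u$, and may be supercritical. On $\mathbb R^n$ we also show that, for generic unknown initial data, one passive measurement determines both an anisotropic metric and the wave. For $s>1/2$ this holds with an arbitrary unknown nonlinearity and source.

## 1. Introduction and results

### 1.1. Previous results

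Lin, Tyni and Zimmermann [1] studied
$$\partial_t^2u+(-\Delta)^su+f(x,u)=0\ \text{ in }\Omega\times(0,T),\qquad u=\varphi\ \text{ outside }\Omega .$$
They asked whether exterior measurements of $(-\Delta)^su$ determine $f$ and the initial data. They proved that the full Dirichlet-to-Neumann (DN) map determines homogeneous $f$ of degree in $(1,2]$. They also proved that the passive measurement, $\varphi=0$, determines the initial data. The strongest related results known to us are the following.

* **Nonlinearities.** Polyhomogeneous $f$ are recovered in [2]. Damped and third order equations are treated in [3, 4], and linear potentials in [5, 6]. These results use the full DN map and a known principal operator. The nonlinear ones rest on expansions at $u=0$, so they do not determine a general $f$.
* **Geometry.** For linear stationary fractional equations, infinitely many measurements determine the metric [7, 8, 9], and on closed manifolds also a potential [10]. See [11] for linear waves with nonlocal attenuation.
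* **One active measurement.** One stationary measurement determines a potential [12], or a nonlinearity at the values taken by the solution [13]. See also [14]. One specially designed source determines a closed manifold for linear fractional diffusion [15].
* **One passive measurement.** For local equations, coefficients and initial data have been recovered together under geometric or structural hypotheses; see [16, 17]. In the nonlocal result of [1], the metric is known.

### 1.2. One input determines the whole equation

Fix the following data:

* a connected Riemannian manifold $(W,g_0)$ of dimension $n\ge2$, for example a small ball;
* a closed coordinate ball $B\subset W$ and a time $T\in(0,\infty]$;
* an arbitrary nondecreasing function $\Gamma:[0,\infty)\to[1,\infty)$.

The space of *inputs* $\mathcal I$ is the Fréchet space of smooth real functions on $W\times(-\infty,T)$ supported in $B\times[0,T)$.

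A *medium* consists of:

* a smooth complete connected Riemannian manifold $(M,g)$ without boundary, containing $(W,g_0)$ as an open subset;
* an order $s\in(0,1)$ and a nonempty relatively compact open set $\Omega\subset M\setminus W$;
* a density $\rho>0$ with $\rho,1/\rho\in L^\infty(\Omega)$;
* Carathéodory functions $\gamma,f:\Omega\times\mathbb R\to\mathbb R$ such that, for some $a\in L^1(\Omega)$ and $C>0$,
$$0\le\gamma\le C,\qquad |f(x,\xi)|\le a(x)\Gamma(|\xi|),\qquad F(x,\xi):=\int_0^\xi f(x,\xi')\,d\xi'\ge-a(x)-C\xi^2 .$$

The choice $\Gamma(\xi)=e^\xi$ covers all polynomial growth rates at once, including every $f$ in [1, Assumption 3.4].

Write $L=-\Delta_g$, and let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(dV_g)$. Put $Q(v,w)=\langle L^{s/2}v,L^{s/2}w\rangle$ and $Q(v)=Q(v,v)$. Let $X$ be the closure of $C_c^\infty(\Omega)$ in $D(L^{s/2})$. Functions on $\Omega$ are extended by zero. We consider
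$$\rho\,\partial_t^2u+\gamma(x,u)\partial_tu+L^su+f(x,u)=0\ \text{ in }\Omega\times(0,T),\qquad u=\varphi\ \text{ outside }\Omega. \tag{1}$$

Put $h=-L^s\varphi|_\Omega$. A *finite-energy solution* is a distributional solution $u=\varphi+v$ with two properties. First, for each $T'<T$,
$$v\in L^\infty(0,T';X),\qquad v'\in L^\infty(0,T';L^2),\qquad f(\cdot,v)\in L^1(\Omega\times(0,T')).$$
Second, for some $E_0<\infty$ and almost every $t$,
$$\tfrac12\langle\rho v',v'\rangle+\tfrac12Q(v)+\int_\Omega F(x,v)\le E_0+\int_0^t\langle h,v'\rangle . \tag{2}$$
In the setting of [1], such solutions exist by [1, Theorem 3.6 and Proposition 3.7]. Section 6 gives existence for defocusing $f$ of any growth. We never use uniqueness of solutions.

The *measurement* is the distribution $L^su|_{W\times(0,T)}$, where $\langle L^su,\phi\rangle:=\langle u,L^s\phi\rangle$.

**Theorem 1.** *There is a residual set $\mathcal P\subset\mathcal I$, independent of the medium and containing explicit elements, with the following property. Let $\varphi\in\mathcal P$. Let $u_1,u_2$ be finite-energy solutions with input $\varphi$ in any two media, with arbitrary initial data, and suppose that their measurements agree.*

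*Then $s_1=s_2$, and there is an isometry $M_1\to M_2$ equal to the identity on $W$. After this identification, $\Omega_1=\Omega_2$ up to a null set, $\rho_1=\rho_2$, $u_1=u_2$, and*
$$\gamma_1(x,\xi)=\gamma_2(x,\xi),\qquad f_1(x,\xi)=f_2(x,\xi)\qquad\text{for a.e. }x\text{ and all }\xi\in\mathbb R .$$
*In particular, the initial data agree.*

### 1.3. One passive measurement determines the metric

Let $n\ge2$, $0<s<1$ and $T<\infty$. Let $\Omega\subset\mathbb R^n$ be a bounded smooth domain with connected exterior $E$, and let $W\subset E$ be open and nonempty. A smooth metric on $\mathbb R^n$ is *admissible* if it is Euclidean on $E$. Trapping and conjugate points are allowed. For such metrics, $X=\widetilde H^s(\Omega)$.

A *passive wave* for $g$ is a real function $u\in C([0,T];X)\cap C^1([0,T];L^2(\Omega))$ such that
$$G:=(\partial_t^2u+L^su)|_\Omega\in L^\infty(0,T;L^2(\Omega)).$$
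Thus $G$ may contain unknown nonlinearities, damping terms, potentials and sources.

**Theorem 2.** *(a) Let $s>1/2$. For every admissible $g_1$ there is a residual set $\mathcal R\subset X\times L^2(\Omega)$ with the following property. Let $u_1$ be a passive wave for $g_1$ with initial data in $\mathcal R$. Let $u_2$ be any passive wave for any admissible $g_2$. If $L_1^su_1=L_2^su_2$ on $W\times(0,T)$, then there is a diffeomorphism $\Phi$ of $\mathbb R^n$, equal to the identity on $E$, such that*
$$g_1=\Phi^*g_2,\qquad u_1=u_2\circ\Phi,\qquad G_1=G_2\circ\Phi .$$

*(b) For every $s\in(0,1)$ the same holds when $G_1=-q_1u_1$ with real $q_1\in L^\infty(\Omega)$, where $\mathcal R$ now depends on $(g_1,q_1)$. If also $G_2=-q_2u_2$ with $q_2\in L^\infty(\Omega)$, then $q_1=q_2\circ\Phi$.*

No genericity is imposed on either metric or on the second wave.

### 1.4. All orders, and general nonlinear operators

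The last theorem is in the exact setting of [1]. Here $n\ge1$, $s>0$ is any noninteger, and $T<\infty$. The domain $\Omega\subset\mathbb R^n$ is bounded and Lipschitz, and $X=\widetilde H^s(\Omega)$ has norm $Q^{1/2}$. Inputs are supported in $W_1$ and measurements are made in $W_2$, two arbitrary nonempty open subsets of the exterior. For $u=\varphi+v$ we consider solutions $v\in C_tX\cap C_t^1L^2$ of
$$v''+(-\Delta)^sv+N=h\quad\text{in }\Omega,\qquad h=-(-\Delta)^s\varphi|_\Omega. \tag{3}$$
The initial data are fixed but unknown. The nonlinear operator $N$ may be nonlocal.

**Theorem 3.** *(a) Consider continuous maps $N:X\to L^2(\Omega)$ that are gradients of functionals bounded below and satisfy $\|N(w)\|\le C_N\Gamma(\|w\|_X)$. There is one smooth input on $[0,T)$ for which every solution of (3) on $[0,T)$, for every such $N=N(v)$, has dense range in $X$. Its measurement determines $N$ and the initial data.*

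*(b) Consider continuous maps $N:[0,T]\times X\times L^2\to L^2$ that are Lipschitz in the last two variables, uniformly on bounded sets. The set of pairs (input, measurement), over those $\varphi\in C_c^\infty(W_1\times(0,T))$ for which the solution exists on $[0,T]$, determines $N=N(t,v,v')$ and the initial data.*

Part (a) answers Question 1 of [1] for every $f$ in its well-posedness theory, using one measurement. Part (b) also covers the nonlinear damping allowed there.

### 1.5. Methods and scope

The main step in Theorem 1 is a singular limit. Under short strong pulses only inertia survives, whatever the size of $f$. Consequently almost every point of the medium passes through every amplitude. Placing infinitely many pulses in one source is an idea used in [15]. Overcoming a drift by large controls is classical in control theory, and our truncation is borrowed from the theory of renormalized solutions.

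Theorem 2 rests on a rigidity principle that uses no equation: exterior data of any *cyclic* family of functions determine the metric. We then prove that generic waves are cyclic.

Section 6 shows that in finite time the input in Theorem 1 must be unbounded, and that genericity cannot be dropped from Theorem 2. We prove no stability estimates. We do not know whether Theorem 2(a) holds for $s\le1/2$.

## 2. Tools

On a complete connected manifold, the heat kernel $p_\tau(x,y)$ is smooth, symmetric and strictly positive, and it has mass at most one. For $\phi\in D(L)$,
$$L^s\phi=c_s\int_0^\infty(\phi-e^{-\tau L}\phi)\,\tau^{-1-s}d\tau,\qquad c_s>0. \tag{4}$$
We use the following known results.

**Davies–Gaffney estimate.** If the supports of $v$ and $w$ are at distance $d$, then $|\langle e^{-\tau L}v,w\rangle|\le e^{-d^2/4\tau}\|v\|\|w\|$.

**Heat kernel rigidity** ([7, Theorem 1.5 and §2.2], based on [18, Theorem 2]; see also [9, Theorem 3.5 and Remark 3.6]). Suppose two complete connected manifolds of dimension $n\ge2$ share a nonempty open set $O$, and their heat kernels agree on $(0,\infty)\times O\times O$. Then there is an isometry between them that is the identity on $O$.

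It is enough to know the last assertion for small $O$, because two local isometries of a connected manifold that agree on an open set agree everywhere.

**RAGE theorem** [19, Theorem XI.115]. Suppose $L\ge0$ has no eigenvalues, $K$ is bounded, and $K(L+1)^{-1}$ is compact. Then, for every $w$,
$$\lim_{S\to\infty}\frac1S\int_0^S\|Ke^{i\sigma L}w\|^2d\sigma=0. \tag{5}$$

The next lemma is the moment argument of [7, 8]. We include the proof for $L^2$ functions.

**Lemma 4.** *(i) Let $M_1,M_2$ be complete manifolds sharing an open set $O$ on which their metrics agree. Let $w_j\in L^2(M_j)$ vanish on $O$, and suppose $L_1^sw_1=L_2^sw_2$ on $O$. Then $e^{-\tau L_1}w_1=e^{-\tau L_2}w_2$ on $O$ for all $\tau>0$.*

*(ii) Let $M$ be complete and connected, $O\subset M$ open and nonempty, and $w\in L^2(M)$. If $e^{-\tau L}w=0$ on $O$ for all $\tau>0$, then $w=0$. In particular, $w=L^sw=0$ on $O$ implies $w=0$.*

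*Proof.* (i) For $\phi\in C_c^\infty(O)$ put
$$b(\tau)=\langle w_1,e^{-\tau L_1}\phi\rangle-\langle w_2,e^{-\tau L_2}\phi\rangle .$$
By the Davies–Gaffney estimate, $|b^{(m)}(\tau)|\le C_me^{-c/\tau}$ with $c>0$. Test the hypothesis with $L_1^m\phi=L_2^m\phi$. By (4), $\int_0^\infty b^{(m)}\tau^{-1-s}d\tau=0$. Integrating by parts and putting $\sigma=1/\tau$ gives
$$\int_0^\infty b(1/\sigma)\,\sigma^{s-1}\sigma^m\,d\sigma=0,\qquad m=0,1,2,\dots$$
The Laplace transform of $b(1/\sigma)\sigma^{s-1}$ is holomorphic in $\{\operatorname{Re}>-c\}$ and vanishes to infinite order at $0$. Hence $b=0$.

(ii) The function $e^{-y\sqrt L}w$ is harmonic on $M\times(0,\infty)$. By subordination it is an average of the functions $e^{-\tau L}w$, so it vanishes on $O\times(0,\infty)$. By elliptic unique continuation it vanishes identically. Let $y\to0$. For the last assertion, first apply (i) with $w_2=0$. ∎

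We also need a truncation inequality. Let $\chi\in C_c^\infty(M)$, and let $\beta:\mathbb R\to[0,1]$ be Lipschitz. Then
$$Q(\chi\beta(w))^{1/2}\le Q(\chi)^{1/2}+\|\chi\|_\infty\|\beta'\|_\infty Q(w)^{1/2}. \tag{6}$$
Indeed, $Q(w)$ is the integral against $c_s\tau^{-1-s}d\tau$ of
$$\tfrac12\iint p_\tau(x,y)|w(x)-w(y)|^2+\int\Big(1-\int p_\tau(x,y)\,dV_g(y)\Big)|w(x)|^2 .$$
The increments of $\chi\beta(w)$ are bounded by $|\chi(x)-\chi(y)|+\|\chi\|_\infty\|\beta'\|_\infty|w(x)-w(y)|$, and $|\chi\beta(w)|\le|\chi|$. Minkowski's inequality gives (6).

## 3. Proof of Theorem 1

### 3.1. The inputs

Fix $\Theta\in C_c^\infty(0,1)$ with range $[-1,1]$. Let $\mathcal D$ be the space of smooth real functions supported in $B$, with norm $\|\psi\|_*=\|\psi\|+\|\Delta_{g_0}\psi\|$. In every medium, $\|L^s\psi\|\le\|\psi\|_*$. For an input $\varphi$ put $H(t)=\int_0^t\|\varphi(t')\|_*\,dt'$.

Define $\mathcal P$ as the set of inputs with the following property. For every $\psi\in\mathcal D$ and every integer $k\ge1$ there are $t_*,\delta,R>0$ with $t_*+\delta<T$ and
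$$R>ke^{kt_*}(1+H(t_*)),\qquad \delta\,\Gamma(kR)<\frac1k,\qquad \sup_{0\le\tau\le1}\Big\|\frac{\delta^2}{R}\varphi(t_*+\delta\tau)-\Theta''(\tau)\psi\Big\|_*<\frac1k. \tag{7}$$

For fixed $(\psi,k)$ this condition is open. It is also dense. Given an input and $T'<T$, cut it off after time $T'$ so that it vanishes from some time $t_*\in(T',T)$ on. Choose $R$ large, then $\delta$ small, and add the pulse
$$R\,\delta^{-2}\,\Theta''\big((t-t_*)/\delta\big)\,\psi(x).$$
The new input satisfies (7) and is unchanged up to time $T'$.

The condition for $(\psi',2k)$ implies that for $(\psi,k)$ when $\|\Theta''\|_\infty\|\psi-\psi'\|_*<1/(2k)$. So countably many pairs $(\psi,k)$ suffice, and $\mathcal P$ is residual.

To construct an element explicitly, enumerate these pairs and fix times $t_j\uparrow T$. Then place the $j$th pulse recursively in $[t_j,t_{j+1})$.

### 3.2. The inertial limit

Fix $\varphi\in\mathcal P$ and $\psi\in\mathcal D$. Let $(t_k,\delta_k,R_k)$ satisfy (7) for $(\psi,k)$. Given a medium and a finite-energy solution $u=\varphi+v$, put
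$$V_k(\tau)=R_k^{-1}v(t_k+\delta_k\tau)\quad(0\le\tau\le1),\qquad \kappa=-\rho^{-1}\mathbf 1_\Omega L^s\psi .$$
Since $v'$ is locally in $L^2_tL^2_x$, we may take $v(x,\cdot)$ to be locally absolutely continuous on $[0,T)$ for almost every $x$.

**Proposition 5.** *As $k\to\infty$, $\ \sup_{0\le\tau\le1}|V_k(\cdot,\tau)-\Theta(\tau)\kappa|\to0$ in $L^2(\Omega)$.*

*Proof.* Constants may depend on the medium, the solution, $\psi$ and the test functions, but not on $k$. We write $\delta=\delta_k<1/k$ and $R=R_k>k$.

*Step 1: bounds.* Let $y(t)=\operatorname{ess\,sup}_{(0,t)}(\|v'\|^2+Q(v))^{1/2}$. By (2) and the lower bound on $F$,
$$y(t)^2\le C\Big(1+\sup_{[0,t]}\|v\|^2+\int_0^t\|\varphi\|_*\,y\Big). \tag{8}$$
Since $\|v(t)\|\le C+\int_0^ty$, this gives $y(t)\le C(1+H(t)+\int_0^ty)$. By Grönwall's inequality,
$$y(t)+\sup_{[0,t]}\|v\|\le Ce^{Ct}(1+H(t)). \tag{9}$$
For large $k$, the right side at $t=t_k$ is at most $CR/k$ by (7).

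The integral of $\|\varphi\|_*$ over $[t_k,t_k+\delta]$ is at most $CR/\delta$. So $Y=y(t_k+\delta)$ satisfies, by (8),
$$Y^2\le C(R^2+\delta^2Y^2+YR/\delta).$$
Hence $Y\le CR/\delta$ for large $k$. After rescaling, for almost every $\tau$,
$$\|V_k(0)\|\le C/k,\qquad \|V_k\|+\|V_k'\|+\delta\,Q(V_k)^{1/2}\le C. \tag{10}$$

The rescaled equation is
$$\rho V_k''+\delta\gamma(x,RV_k)V_k'+\delta^2L^sV_k+\frac{\delta^2}{R}f(x,RV_k)=\Theta''\rho\kappa+e_k,\qquad \|e_k(\tau)\|\le\frac1k. \tag{11}$$
Multiply (2) by $\delta^2/R^2$. The constant $E_0$, the work done before $t_k$, and the negative part of $F$ each contribute $O(\delta^2)$. Thus
$$\tfrac12\langle\rho V_k',V_k'\rangle(\tau)\le \frac Ck+\int_0^\tau\Theta''\langle\rho\kappa,V_k'\rangle\qquad\text{for a.e. }\tau. \tag{12}$$

*Step 2: the weak limit.* The bounds (10) do not control the term containing $f$. We avoid its large values by using a test function that depends on the solution.

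Equation (11) may be tested with any bounded $\zeta$ compactly supported in $\Omega\times(0,1)$ such that $\zeta\in L^2(0,1;D(L^{s/2}))$ and $\zeta'\in L^2$. To see this, mollify $\zeta$ in time, apply $e^{-\varepsilon L}$, and multiply by a fixed cutoff in $C_c^\infty(\Omega)$ equal to one near the spatial support of $\zeta$. Multiplication by the cutoff is bounded on $D(L^{s/2})$, by interpolation between $L^2$ and $H^1$. The resulting smooth functions are uniformly bounded and converge to $\zeta$ in the stated norms. A subsequence converges almost everywhere, so dominated convergence handles the $f$ term.

Take $\beta\in C_c^\infty(-1,1)$ with $0\le\beta\le1$ and $\beta(0)=1$. For $\eta\in C_c^\infty(0,1)$ and $\chi\in C_c^\infty(\Omega)$, use
$$\zeta=\eta(\tau)\chi(x)\beta(V_k/k).$$
The terms are estimated as follows.

* On the set where $\zeta\neq0$ we have $|RV_k|\le kR$. So the $f$ term is at most $C\delta^2R^{-1}\Gamma(kR)\|a\|_{L^1}\le C/k$.
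* By (6) and (10), $\delta^2|Q(V_k,\zeta)|\le C\delta+C/k$.
* The damping term is $O(\delta)$.
* The term in which the time derivative falls on $\beta(V_k/k)$ is at most $Ck^{-1}\int_0^1\|V_k'\|^2\le C/k$.
* In the remaining terms, replacing $\beta(V_k/k)$ by $1$ costs $O(1/k)$, because $\|1-\beta(V_k/k)\|_{L^2(\Omega)}\le C/k$.

Therefore
$$-\iint\rho V_k'\,\eta'\chi=\iint\rho\,\Theta''\kappa\,\eta\chi+O(1/k).$$
Every weak limit point of $V_k'$ in $L^2(\Omega\times(0,1))$ thus has the form $\Theta'\kappa+c(x)$. Since $\Theta$ vanishes near $0$, (12) forces $c=0$. Hence $V_k'\rightharpoonup\Theta'\kappa$.

*Step 3: the strong limit.* Integrate (12) over $(0,1)$ and use the weak convergence:
$$\limsup_k\iint\rho|V_k'|^2\le2\langle\rho\kappa,\kappa\rangle\int_0^1\!\!\int_0^\tau\Theta''\Theta'=\iint\rho|\Theta'\kappa|^2 .$$
So $V_k'\to\Theta'\kappa$ strongly. Finally,
$$\sup_\tau|V_k-\Theta\kappa|\le|V_k(0)|+\int_0^1|V_k'-\Theta'\kappa|\,d\tau,$$
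and the right side tends to zero in $L^2(\Omega)$. ∎

### 3.3. Recovery of the medium

Suppose the measurements of $u_1$ and $u_2$ agree. They then agree at every time, because $u_j$ is continuous with values in $L^2$.

**The order.** Choose $\tau_0$ with $\Theta''(\tau_0)\ne0$. By (7) and (10),
$$\delta_k^2R_k^{-1}u_j(t_k+\delta_k\tau_0)\to\Theta''(\tau_0)\psi\quad\text{in }L^2(M_j).$$
Hence
$$L_1^{s_1}\psi=L_2^{s_2}\psi\ \text{ on }W\qquad\text{for all }\psi\in\mathcal D. \tag{13}$$

In coordinates, take $\psi_\lambda=\chi\cos(\lambda x^1)$ with $0\ne\chi\in\mathcal D$. As $\lambda\to\infty$,
$$\|\psi_\lambda\|\asymp1,\qquad \langle L\psi_\lambda,\psi_\lambda\rangle\asymp\lambda^2,\qquad \|L\psi_\lambda\|\le C\lambda^2 .$$
Apply Hölder's inequality to the spectral measure of $\psi_\lambda$, once with the moments of orders $0,s,1$ and once with those of orders $s,1,2$. This gives $\langle L^s\psi_\lambda,\psi_\lambda\rangle\asymp\lambda^{2s}$. So (13) implies $s_1=s_2=:s$.

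**The manifold and the wave.** Apply Lemma 4(i) to (13), with $O=W\setminus\operatorname{supp}\psi$. Varying $\psi$ shows that the heat kernels agree on $B^\circ\times B^\circ$ off the diagonal, and hence on it by continuity. Heat kernel rigidity gives an isometry that is the identity on $B^\circ$, and therefore on the connected set $W$.

Identify the two manifolds. Lemma 4(ii), applied to $v_1(t)-v_2(t)$, gives $v_1=v_2=:v$.

**The domain and the density.** Take $\psi\ge0$ with $\psi\neq0$. By (4) and positivity of the heat kernel, $-L^s\psi>0$ almost everywhere outside $W$. Proposition 5 gives $\kappa_1=\kappa_2$, that is,
$$\rho_1^{-1}\mathbf 1_{\Omega_1}=\rho_2^{-1}\mathbf 1_{\Omega_2}\quad\text{a.e.}$$
So the domains agree up to a null set, and $\rho_1=\rho_2$.

**The nonlinearity and the damping.** Keep the same $\psi$. Along a subsequence, for almost every $x\in\Omega_1\cap\Omega_2$, the functions $V_k(x,\cdot)$ converge uniformly to $\kappa(x)\Theta$, and $\kappa(x)>0$. Since $R_k\to\infty$, the continuous function $\xi(t)=v(x,t)$ satisfies
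$$\limsup_{t\to T}\xi(t)=+\infty,\qquad \liminf_{t\to T}\xi(t)=-\infty .$$
It therefore takes every real value at times arbitrarily close to $T$.

Put $\tilde f=(f_1-f_2)(x,\cdot)$ and $\tilde\gamma=(\gamma_1-\gamma_2)(x,\cdot)$. Subtract the two equations and use Fubini's theorem. For almost every $x$,
$$\tilde\gamma(\xi)\xi'+\tilde f(\xi)=0\quad\text{for a.e. }t .$$
Multiplying by $\tilde f(\xi)$ and integrating gives
$$\int_0^t\tilde f(\xi(t'))^2\,dt'=-\int_{\xi(0)}^{\xi(t)}\tilde f\,\tilde\gamma .$$
Let $t\to T$ through times at which $\xi(t)=\xi(0)$. We obtain $\tilde f\circ\xi=0$, so $\tilde f=0$ on $\mathbb R$. The primitive of $\tilde\gamma$ is then constant along $\xi$, so $\tilde\gamma=0$ on $\mathbb R$. This proves Theorem 1. ∎

## 4. Proof of Theorem 2

For an admissible metric, $L$ has no eigenvalues. Indeed, an $L^2$ eigenfunction with positive eigenvalue vanishes near infinity by Rellich's theorem, and hence everywhere by Lemma 4(ii). An eigenfunction with eigenvalue zero is constant, hence zero. So (5) applies to $K=\mathbf 1_\Omega$ and to every finite-rank $K$.

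Let $\mathcal H=L^2(\mathbb R^n,dV_g;\mathbb C)$. For $\mathcal S\subset\mathcal H$, let $[\mathcal S]$ be the closed span of all $b(L)w$, where $w\in\mathcal S$ and $b$ is a bounded Borel function. Call $\mathcal S$ *cyclic* if $[\mathcal S]=\mathcal H$. For a wave $u$, write $[u]=[\{u(t):0\le t\le T\}]$.

### 4.1. A cyclic family determines the metric

**Proposition 6.** *Let $g_1,g_2$ be admissible, and let $\mathcal S\subset L^2(\Omega)$ be cyclic for $L_1$. Suppose that for each $w_1\in\mathcal S$ there is $w_2\in L^2(\Omega)$ with $L_1^sw_1=L_2^sw_2$ on $W$. Then $g_1=\Phi^*g_2$ for a diffeomorphism $\Phi$ equal to the identity on $E$.*

*Proof.* Consider the closed subspace
$$\mathcal G=\{(w_1,w_2)\in\mathcal H_1\oplus\mathcal H_2:\ e^{-\tau L_1}w_1=e^{-\tau L_2}w_2\text{ on }E\text{ for all }\tau>0\}.$$
The pairs in the hypothesis belong to $\mathcal G$. Their heat flows agree on $W$ by Lemma 4(i). The difference of the flows solves the Euclidean heat equation on the connected set $E$, so it is analytic in $x$ and vanishes on $E$.

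Let $(w_1,w_2)\in\mathcal G$. Pair the defining identity with functions in $L^2(E)$ and use uniqueness of Laplace transforms of spectral measures. This gives
$$b(L_1)w_1=b(L_2)w_2\ \text{ on }E\qquad\text{for every bounded Borel }b. \tag{14}$$
In particular, $\mathcal G$ is invariant under $b(L_1)\oplus b(L_2)$. By (5),
$$\|w_j\|^2=\lim_{S\to\infty}\frac1S\int_0^S\|e^{i\sigma L_j}w_j\|_{L^2(E)}^2\,d\sigma .$$
So (14) implies $\|w_1\|=\|w_2\|$.

The projection of $\mathcal G$ to $\mathcal H_1$ is therefore closed. It is invariant and contains $\mathcal S$, so it equals $\mathcal H_1$. Given $\psi\in C_c^\infty(E)$, choose $w_2$ with $(\psi,w_2)\in\mathcal G$. Then $w_2=\psi$ on $E$ by (14), and $\|w_2\|=\|\psi\|$. Hence $w_2=\psi$ everywhere.

Thus the heat kernels agree on $E\times E$, and heat kernel rigidity applies. ∎

Suppose that $u_1$ in Theorem 2 satisfies $[u_1]=\mathcal H_1$. Proposition 6 then gives $\Phi$. Lemma 4(ii) gives $u_1=u_2\circ\Phi$, and $G_1=G_2\circ\Phi$ follows. It remains to prove cyclicity for generic data.

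We drop the index $1$ and write $z=(z_0,z_1)$ for the initial data. Let $A$ be the self-adjoint operator on $L^2(\Omega)$ associated with the form $Q$ on $X$. It has compact resolvent.

For $\Lambda\in\mathbb N$, let $\Pi=\mathbf 1_{[0,\Lambda]}(L)$ and $\mathcal H_\Lambda=\Pi\mathcal H$. This space embeds continuously in every Sobolev space. Moreover,
$$w\in\mathcal H_\Lambda,\quad w|_\Omega=0\quad\Longrightarrow\quad w=0. \tag{15}$$
Indeed, $e^{-\tau L}w=\sum_m(-\tau L)^mw/m!$ then vanishes on $\Omega$, and Lemma 4(ii) applies.

### 4.2. Proof of (a)

The idea is to take a fractional time derivative of the velocity at $t=0$. The contribution of $G$ stays bounded. The contribution of generic data diverges, and at low frequencies it produces every single layer on $\partial\Omega$.

Fix $\alpha\in(1/(2s),1)$. For $0<\delta<T$ put
$$J_\delta u=\int_\delta^T\big(u'(0)-u'(t)\big)\,t^{-1-\alpha}dt .$$
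Since $u\in C^1_tL^2$, this vector belongs to $[u]$. Let $K_\delta z$ be the same expression for the solution of $u''+Au=0$ with data $z$. Duhamel's formula gives, uniformly in $\delta$,
$$\|J_\delta u-K_\delta z\|\le\|G\|_{L^\infty L^2}\int_0^Tt^{-\alpha}dt<\infty. \tag{16}$$
Also $K_\delta(0,b)=m_\delta(A)b$, where
$$m_\delta(\mu)=\int_\delta^T(1-\cos t\sqrt\mu)\,t^{-1-\alpha}dt\ge0 .$$
As $\delta\downarrow0$, these functions increase to a function $m_0$ with $m_0(\mu)\asymp\mu^{\alpha/2}$ for large $\mu$.

Let $Z_\Lambda=\{w\in\mathcal H_\Lambda:w|_{\partial\Omega}=0\}$. For real $r\in\mathcal H_\Lambda\ominus Z_\Lambda$ and $k\ge1$, consider the open set
$$\mathcal O_{\Lambda,r,k}=\{z:\ \|\lambda^{-1}\Pi K_\delta z-r\|<1/k\ \text{ for some }\delta\in(0,T)\text{ and }\lambda>k\}.$$

**This set is dense.** Let $z$ belong to the dense subspace $D(A)\times X$, and let $\varepsilon>0$. The free wave with data $z$ has $u''$ bounded in $L^2$, so $\sup_\delta\|K_\delta z\|<\infty$. Fix $\lambda>k$ with $\lambda^{-1}\sup_\delta\|K_\delta z\|<1/(2k)$. It suffices to find $\delta$ and a real $b\in L^2(\Omega)$ with $\|b\|\le\varepsilon$ and
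$$\|\lambda^{-1}\Pi m_\delta(A)b-r\|<1/(2k),$$
because then $z+(0,b)\in\mathcal O_{\Lambda,r,k}$.

Suppose there are none. By Hahn–Banach separation, for every $\delta$ there is a real unit vector $w_\delta\in\mathcal H_\Lambda$ with
$$\langle w_\delta,r\rangle\ge\frac1{2k}+\frac\varepsilon\lambda\,\|m_\delta(A)\mathbf 1_\Omega w_\delta\| .$$
Let $w$ be a weak limit point of $w_\delta$ as $\delta\to0$. Then $\langle w,r\rangle\ge1/(2k)$.

For $\delta<\delta'$, monotonicity gives $\|m_{\delta'}(A)\mathbf 1_\Omega w_\delta\|\le\lambda\|r\|/\varepsilon$. Let first $\delta\to0$ and then $\delta'\to0$. We obtain
$$\mathbf 1_\Omega w\in D(A^{\alpha/2})\subset H^{\alpha s}(\mathbb R^n),$$
where the inclusion follows by interpolation from $D(A^{1/2})=X\subset H^s(\mathbb R^n)$.

Since $\alpha s>1/2$, the interior and exterior traces of $\mathbf 1_\Omega w$ on $\partial\Omega$ agree. So $w\in Z_\Lambda$ and $\langle w,r\rangle=0$, a contradiction. This proves density.

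Let $\mathcal R$ be the intersection of the sets $\mathcal O_{\Lambda,r,k}$ over all $\Lambda$, all $k$, and a countable dense set of real $r$ for each $\Lambda$. It is residual and does not depend on $G$. If $z\in\mathcal R$, then (16) gives $\operatorname{dist}(r,[u])\le C/k$ for all $k$. Hence
$$\mathcal H_\Lambda\ominus Z_\Lambda\subset[u]\qquad\text{for every }\Lambda .$$

Now let $w\perp[u]$. Each $w_\sigma=e^{i\sigma L}\Pi w$ is also orthogonal to $[u]$, so it vanishes on $\partial\Omega$. By Green's formula,
$$\frac d{d\sigma}\int_\Omega|w_\sigma|^2=2\operatorname{Re}\Big(i\int_\Omega|\nabla w_\sigma|_g^2\Big)=0 .$$
By (5), the constant $\int_\Omega|w_\sigma|^2$ is zero. Then (15) gives $\Pi w=0$. Since $\Lambda$ is arbitrary, $w=0$. Thus $[u]=\mathcal H$. ∎

### 4.3. Proof of (b)

Let $u^z$ solve $u''+(A+q)u=0$ with data $z$. For $r\in\mathcal H$ and $\varepsilon>0$, the set
$$\{z:\operatorname{dist}(r,[u^z])<\varepsilon\}$$
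is open, because finite sums $\sum_i b_i(L)u^z(t_i)$ depend continuously on $z$. We show that it is dense. A countable intersection of such sets then gives generic cyclicity.

Let $\mu_1<\mu_2<\cdots$ be the distinct eigenvalues of $A+q$, with real eigenspaces $E_l$. It suffices to approximate data $z$ whose components lie in $\bigoplus_{l<N}E_l$, where $\mu_N>0$. Let $Y$ be the complex algebraic span of the spaces $E_l$ with $l\ge N$.

Choose $\Lambda$ with $\|r-\Pi r\|<\varepsilon/2$. If $w\in\mathcal H_\Lambda$ is orthogonal to $\Pi Y$, then $w|_\Omega$ lies in the complex span of the $E_l$ with $l<N$. By (15), the orthogonal complement of $\Pi Y$ in $\mathcal H_\Lambda$ is therefore finite-dimensional.

Apply (5) to the projection onto this complement. We find $\sigma$ and $y\in Y$ with $\|e^{i\sigma L}\Pi r-\Pi y\|<\varepsilon/2$. Thus
$$\|r-e^{-i\sigma L}\Pi y\|<\varepsilon. \tag{17}$$

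Write $y=\sum_{l\ge N}(a_l+ib_l)$ as a finite sum with $a_l,b_l\in E_l$. For small $\nu>0$, the solution
$$\tilde u(t)=u^z(t)+\nu\sum_{l\ge N}\big(a_l\cos\sqrt{\mu_l}\,t+b_l\sin\sqrt{\mu_l}\,t\big)$$
has data close to $z$. The solution spaces of $c''+\mu_lc=0$ for distinct $l$ are linearly independent on $[0,T]$. So the span of the values $\tilde u(t)$ contains every $a_l$ and $b_l$, and hence $y$. By (17), $\operatorname{dist}(r,[\tilde u])<\varepsilon$. This proves density.

Finally, we intersect with the set of data for which $z_0\ne0$ almost everywhere in $\Omega$. This set is residual. The condition $|\{x\in\Omega:z_0=0\}|<1/k$ is open under convergence in measure. It is dense because, for $\chi\in X$ positive in $\Omega$, the function $z_0+\nu\chi$ has a null zero set for all but countably many $\nu$.

If $G_2=-q_2u_2$, then $(q_1-q_2\circ\Phi)u_1=0$. Evaluating at $t=0$ gives $q_1=q_2\circ\Phi$. ∎

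## 5. Proof of Theorem 3

For every noninteger $s>0$, a function $w\in L^2(\mathbb R^n)$ with $w=(-\Delta)^sw=0$ on a nonempty open set vanishes ([20]; [1, Proposition 2.1]). This has two consequences.

1. Two solutions with the same input and the same measurement coincide. Their nonlinear terms therefore agree along the common trajectory.
2. By duality, $\{(-\Delta)^s\psi|_\Omega:\psi\in C_c^\infty(W_1)\}$ is dense in $L^2(\Omega)$.

Let $A$ again be the operator associated with $Q$ on $X$, and put $\mathsf E_w=(\|w'\|^2+\|w\|_X^2)^{1/2}$. If $w''+Aw=e$, Duhamel's formula gives
$$\mathsf E_w(t)\le\mathsf E_w(t_0)+\int_{t_0}^t\|e\|. \tag{18}$$

**(a)** Choose a sequence $a_k\in C_c^\infty(\Omega)$ such that every element of $X$ is the limit of a subsequence. We choose $\delta_k$ and $\psi_k$ recursively. Put
$$H_{k-1}=\|\Theta''\|_{L^1}\sum_{j<k}\delta_j^{-1}\|(-\Delta)^s\psi_j\|_{L^2(\Omega)},\qquad B_k=k(1+H_{k-1}).$$
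Choose $0<\delta_k\le2^{-k}T$ and then $\psi_k\in C_c^\infty(W_1)$ so that
$$\delta_k\big(\|Aa_k\|+\Gamma(2B_k+\|a_k\|_X)\big)\le2^{-k},\qquad \|(-\Delta)^s\psi_k+a_k\|_{L^2(\Omega)}\le2^{-k}\delta_k .$$
Let $t_k=T-\sum_{j\ge k}\delta_j$. On $I_k=[t_k,t_{k+1}]$, with $\tau=(t-t_k)/\delta_k$, define
$$\varphi=\delta_k^{-2}\Theta''(\tau)\psi_k,\qquad U=\Theta(\tau)a_k .$$
Both are zero before $t_1$.

Let $v$ solve (3), where $N$ is the gradient of a functional $P$ bounded below. Continuity of $N:X\to L^2$ gives $\frac d{dt}P(v)=\langle N(v),v'\rangle$. So $\frac12\mathsf E_v^2+P(v)$ has derivative $\langle h,v'\rangle$. It follows that
$$\mathsf E_v(t_k)\le C(1+H_{k-1})\le B_k\qquad\text{for large }k .$$

The difference $w=v-U$ satisfies $\mathsf E_w(t_k)=\mathsf E_v(t_k)$ and
$$w''+Aw=e:=(h-U'')-AU-N(U+w).$$
As long as $\mathsf E_w\le2B_k$ on $[t_k,t]\subset I_k$, our choices give $\int_{t_k}^t\|e\|\le C2^{-k}$. For large $k$, (18) and continuity show that this bound on $\mathsf E_w$ persists on all of $I_k$.

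Hence $e\in L^1(0,T;L^2)$. By Duhamel's formula, $w(t)$ has a limit $w_\infty\in X$ as $t\to T$. If $\Theta(\tau_+)=1$, then
$$v(t_k+\delta_k\tau_+)=a_k+w_\infty+o(1)\quad\text{in }X .$$
So $v$ has dense range. By consequence 1, equal measurements imply that the initial data agree and that $N_1=N_2$ on this range. By continuity, $N_1=N_2$ on $X$.

**(b)** Fix $t_0\in(0,T]$ and $(a,b)\in X\times L^2$. Let $U_0$ solve $U_0''+AU_0=0$ with the initial data of the first system. Let $U_1$ solve the same equation with state $(a,b)$ at $t_0$.

Put $U=\eta U_0+(1-\eta)U_1$, where $\eta(t)$ is smooth, equal to $1$ near $0$ and equal to $0$ near $t_0$. Then
$$U''+AU=2\eta'(U_0'-U_1')+\eta''(U_0-U_1)\in C_tL^2 .$$
So $U$ solves the first equation with the force $h_*=U''+AU+N_1(t,U,U')\in C_tL^2$.

By consequence 2, there are inputs $\varphi_m$ whose forces converge to $h_*$ in $L^1_tL^2$. By local well-posedness, (18) and Grönwall's inequality, the corresponding solutions $v_m$ of the first system exist on $[0,T]$ for large $m$. They converge to $U$ uniformly in the energy norm.

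Equality of the data sets and consequence 1 give equal initial data and
$$N_1(t,v_m,v_m')=N_2(t,v_m,v_m').$$
Letting $m\to\infty$ at $t=t_0$ gives $N_1(t_0,a,b)=N_2(t_0,a,b)$. The case $t_0=0$ follows by continuity. ∎

## 6. Sharpness and existence

**In finite time, the input in Theorem 1 must be unbounded.** Suppose $T<\infty$ and $H(T)<\infty$. By (9), $v'\in L^2(\Omega\times(0,T))$, so $\sup_t|v(x,t)|<\infty$ for almost every $x$. Choose $K$ and a set $S$ of positive measure on which this supremum is at most $K$. Adding $\mathbf 1_S(x)b(\xi)$ to $f$, with $0\ne b\in C_c^\infty(K,\infty)$, changes neither the solution nor the measurement.

**Nonzero data do not suffice in Theorem 2.** Let $n\ge3$ and let $\Omega$ be the unit ball. Put $g=dr^2+r^2\omega_r$, where $\omega_r$ is a nonconstant smooth family of metrics on $S^{n-1}$. Assume that each $\omega_r$ has the round volume form, and that $\omega_r$ is round for $r\notin(1/3,2/3)$.

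Then $dV_g=dx$, and $\Delta_g=\Delta$ on radial functions. The heat semigroups and the fractional powers therefore agree on radial functions. So every radial Euclidean wave is also a wave for $g$, with the same measurement.

However, $g$ is not flat. The shape operator $S$ of the spheres has trace $(n-1)/r$, so the Riccati equation gives
$$\operatorname{Ric}(\partial_r,\partial_r)=-|S-r^{-1}I|^2\not\equiv0 .$$

**Existence for supercritical nonlinearities.** Suppose a medium also satisfies $\xi f(x,\xi)\ge-a(x)-C\xi^2$. Then finite-energy solutions exist for every input and all data $z\in(X\cap L^\infty)\times L^2$. This is Strauss's compactness argument [21], which we recall.

Take increasing Galerkin spaces spanned by $z_0$ and by finitely many terms of a sequence dense in $C_c^\infty(\Omega)$. The approximations $v_m$ exist locally by Peano's theorem. They satisfy (2), and hence (9), uniformly in $m$, so they are global.

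The embedding $X\subset L^2$ is compact, since $\mathbf 1_\Omega e^{-\varepsilon L}$ is Hilbert–Schmidt and $\|w-e^{-\varepsilon L}w\|^2\le\varepsilon^sQ(w)$. So a subsequence converges in $C([0,T'];L^2)$ for every $T'<T$, and almost everywhere.

Testing with $v_m$ and using the sign condition bounds $\iint|v_mf(x,v_m)|$. Thus, for measurable $S\subset\Omega\times(0,T')$ and every $K>0$,
$$\iint_S|f(x,v_m)|\le\Gamma(K)\iint_Sa+\frac CK .$$
By Vitali's theorem, $f(x,v_m)\to f(x,v)$ in $L^1$. The other terms converge weakly. Inequality (2) passes to the limit by weak lower semicontinuity and Fatou's lemma.
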